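\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rt}{\rightarrow}
\newcommand{\height}{\operatorname{height}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\injdim}{\operatorname{injdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
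\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Bass numbers over invariant rings]{Bass numbers of local cohomology modules over invariant rings: counterexamples and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S=R^G$, where $R$ is a regular domain containing a field and $G$ is a finite group of order invertible in $R$. The main theorem of Puthenpurakal's \emph{Local cohomology modules of invariant rings} makes three assertions about iterated local cohomology modules $T(S)$. We show that all three are false, already for permutation actions on four variables. Under the same hypotheses we give a short proof of a corrected theorem, which expresses the Bass numbers of $T(S)$ through Betti numbers of maximal Cohen-Macaulay modules. In particular, $\injdim T(S)$ is either infinite or at most $\dim\Supp T(S)$. We also prove the original assertions in dimension at most three, and in every dimension under a condition on inertia groups.
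\end{abstract}

\maketitle

\section{Introduction}
All rings are commutative and Noetherian. For a module $M$ over a ring $A$, the Bass numbers at a prime $P$ are $\mu_j(P,M)=\dim_{k(P)}\Ext^j_{A_P}(k(P),M_P)$. If $A$ is local or graded with residue field $k$, the Betti numbers are $\beta_j(M)=\dim_k\Tor_j^A(k,M)$.

Let $R$ be a regular ring containing a field. In positive characteristic, Huneke and Sharp \cite{HuSh} showed that $M=H^i_I(R)$ has finite Bass numbers, that $H^j_\m(M)$ is injective for maximal ideals $\m$, and that $\injdim M\leq\dim\Supp M$. Lyubeznik \cite{Lyu-1,Lyu-2} obtained these results in all characteristics and for iterated local cohomology. N\'u\~nez-Betancourt \cite{NB} showed that finiteness of Bass numbers descends from $R$ to a direct summand over which $R$ is finite. He also noted that the bound on injective dimension fails for a non-Gorenstein Veronese ring.

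Puthenpurakal \cite{P} studied the following situation, which we keep throughout.

\begin{para}\label{setup}
$R$ is a regular domain containing a field, $G$ is a finite group of automorphisms of $R$ whose order is invertible in $R$, and $S=R^G$. We put
\[
T=H^{i_1}_{I_1}\circ\cdots\circ H^{i_r}_{I_r},
\]
where $I_1,\ldots,I_r$ are ideals of $S$. On $R$-modules this agrees with the functor defined by the ideals $I_tR$. The letter $P$ denotes a prime of $S$, and $Q$ any prime of $R$ over it.
\end{para}

The main theorem of that paper, \cite[Theorem 1.1]{P}, consists of three assertions.
\begin{enumerate}
\item[(A)] If $S$ is Gorenstein, then $\injdim_S T(S)\leq\dim\Supp T(S)$.
\item[(B)] If $S$ is Gorenstein, then $\mu_j(P,T(S))=\mu_j(Q,T(R))$ for all $j$.
\item[(C)] If $S_P$ is not Gorenstein and $\mu_c(P,T(S))>0$, then $\mu_j(P,T(S))>0$ for all $j\geq c$.
\end{enumerate}

This note began as a search for a simpler proof of that theorem. \emph{No proof at full strength exists, because each of the three assertions is false.}

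\begin{theorem}\label{counter}
Let $R=K[X_1,X_2,X_3,X_4]$, where $K$ is a field of characteristic not $2$. Let $G$ be generated by a permutation $\sigma$ of the variables. Put $I=(X_1,X_3)\cap S$, and let $\n\subset R$ and $\m\subset S$ be the homogeneous maximal ideals.
\begin{enumerate}[\rm (i)]
\item If $\sigma=(12)(34)$, then $S$ is Gorenstein, $\Supp H^3_I(S)=\{\m\}$, and $\mu_j(\m,H^3_I(S))=2$ for all $j\geq0$. However $H^3_I(R)\cong E_R(R/\n)$. So {\rm (A)} and {\rm (B)} fail.
\item If $\sigma=(1234)$, then $S_\m$ is not Gorenstein and $H^3_I(S)\cong E_S(S/\m)$. So {\rm (C)} fails.
\end{enumerate}
\end{theorem}

Remark \ref{gap} locates the faulty step in \cite{P}. We know of no earlier correction. Our main result replaces (A), (B) and (C), and needs no hypothesis beyond \ref{setup}.

\begin{theorem}\label{main}
Let $M_j$ be the Matlis dual of $H^j_P(T(S))_P$, regarded as a module over $\widehat{S_P}$.
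\begin{enumerate}[\rm (i)]
\item $M_j$ is finitely generated of rank $\mu_j(Q,T(R))$. It is zero or maximal Cohen-Macaulay, and it is zero for $j>\dim\Supp T(S)_P$.
\item For every $n\geq0$,
\[
\mu_n(P,T(S))=\sum_{j=0}^n\beta_{n-j}(M_j).
\]
\item Put $\delta_n=\mu_n(P,T(S))-\mu_n(Q,T(R))$. If every $M_j$ is free, then $\delta_n=0$ for all $n$. Otherwise, let $c$ be the least index with $M_c$ not free. Then $\delta_n=0$ for $n<c$ and $\delta_n>0$ for all $n\geq c$.
\item If $\injdim_S T(S)$ is finite, then it is at most $\dim\Supp T(S)$, and $\mu_n(P,T(S))=\mu_n(Q,T(R))$ for all $P$ and $n$.
\end{enumerate}
\end{theorem}

Thus (A) and (B) become true when the Gorenstein hypothesis is replaced by finiteness of $\injdim T(S)$. Assertion (C) becomes true, at every prime, when the Bass numbers are replaced by the differences $\delta_n$.

The original conclusions do hold in several cases. The \emph{inertia group} of $Q$ consists of the $\sigma\in G$ with $(\sigma-1)R\subseteq Q$. If $d=\height P$, this group acts on the one-dimensional socle of the $R_Q$-module $H^d_P(R_Q)$ through a character $\chi_Q$.

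\begin{theorem}\label{survive}
Suppose that one of the following holds.
\begin{enumerate}[\rm (1)]
\item $S_P$ is regular.
\item $\height P\leq3$.
\item For every $j$, the inertia group of $Q$ acts through $\chi_Q$ on the socle of the $R_Q$-module $H^j_P(T(R_Q))$.
\end{enumerate}
If $S_P$ is Gorenstein, then $\mu_j(P,T(S))=\mu_j(Q,T(R))$ for all $j$, and these numbers vanish for $j>\dim\Supp T(S)$. If $S_P$ is not Gorenstein, then {\rm (C)} holds at $P$. In particular {\rm (A)}, {\rm (B)} and {\rm (C)} are true when $\dim R\leq3$.
\end{theorem}

From height four on, the failure of (A) and (B) is a general phenomenon.

\begin{theorem}\label{sharp}
Assume that the height one primes of $R$ have trivial inertia groups. If $\height P\geq4$ and $S_P$ is not regular, then $S$ has an ideal $I$ with $\mu_n(P,H^2_I(S))>0$ for all $n\gg0$.
\end{theorem}

The motivating example in \cite{P} is a subgroup of $SL_n(K)$ acting on $K[X_1,\ldots,X_n]$. For a nontrivial such group, (A) and (B) hold for all $T$ exactly when $n\leq3$; see Corollary \ref{SL}. The second theorem of \cite{P}, on differential operators, does not use the faulty step and is not discussed here.

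Our main tool is Lemma \ref{split}, which shows by one averaging that a \v{C}ech complex of $T(S)$ is quasi-isomorphic to its cohomology. It takes the place of the equivariant injective resolutions and the six-part induction in \cite{P}, and it treats Gorenstein and non-Gorenstein rings together. For $G=1$ it is essentially \cite[Lemma 1.4]{Lyu-1}, and the splitting of a complex with injective cohomology is a standard fact. Treating $T(S)$ as a summand of $T(R)$ comes from \cite{NB}. Passing to maximal Cohen-Macaulay modules by Matlis duality comes from \cite[Section 7]{P}. The idea that the socle representation controls an equivariant local cohomology module appears, for polynomial rings in characteristic zero, in Witt \cite[Lemma 4.5]{Wi}. No result of \cite{P} is used in our proofs.

Section two collects preliminaries. Section three gives the counterexamples. Section four proves the splitting lemma and Theorem \ref{main}. Sections five and six prove Theorems \ref{survive} and \ref{sharp}.

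\section{Group actions and local cohomology}
The material in this section is standard.

\begin{para}\label{basic}
The ring $S$ is a Noetherian normal Cohen-Macaulay domain and $R$ is finite over it; see \cite[Section 6.4]{BH}. The primes over $P$ form one $G$-orbit and going-down holds \cite[9.3, 9.4]{Mat}. In particular $\height Q=\height P$. For an ideal $J$ of $R$,
\begin{equation}\label{rad}
(J\cap S)R\quad\text{and}\quad\bigcap_{\sigma\in G}\sigma J\quad\text{have the same radical.}
\end{equation}
Indeed, the first ideal lies in the second. If $x$ is in the second, then the non-leading coefficients of $\prod_\sigma(Z-\sigma x)$ lie in $J\cap S$, so $x^{|G|}$ is in the first.
\end{para}

\begin{para}\label{equiv}
An \emph{equivariant module} is an $R$-module $N$ with an additive $G$-action such that $\sigma(ax)=\sigma(a)\sigma(x)$. Each $\sigma$ is then $S$-linear, and $N^G$ is the image of the $S$-linear idempotent $\rho=|G|^{-1}\sum_\sigma\sigma$. By functoriality $T(N)$ is equivariant. Additive functors preserve images of idempotents, so
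\[
T(N)^G=T(N^G).
\]

We will use Galois descent in the following form. If a finite group $\Gamma$ acts faithfully on a field $L$ and semilinearly on an $L$-vector space $V$, then $L\otimes_{L^\Gamma}V^\Gamma\rt V$ is bijective.
\end{para}

\begin{para}\label{lift}
Let $\EE$ be an injective resolution of the $R$-module $R$. By the comparison theorem, each $\sigma\in G$ lifts to a $\sigma$-semilinear chain map $\tilde\sigma\colon\EE\rt\EE$. It sends $\Gamma_J\EE$ into $\Gamma_{\sigma J}\EE$ for every ideal $J$ of $R$. Let $I$ be an ideal of $S$. Since $\tilde\sigma$ is $S$-linear and the terms of $\EE$ are $\Gamma_I$-acyclic, $\tilde\sigma$ induces on $H^i_I(R)$ the action described in \ref{equiv}.
\end{para}

\begin{para}[Reduction to the complete case]\label{complete}
We have $R\otimes_S\widehat{S_P}=\prod_{Q'}\widehat{R_{Q'}}$, where $Q'$ runs over the primes above $P$. The invariants of this ring are $\widehat{S_P}$, and $G$ permutes the factors transitively. So projection to one factor gives $\widehat{S_P}\cong(\widehat{R_Q})^D$, where $D$ is the stabilizer of $Q$.

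Local cohomology commutes with flat base change. Hence replacing $(R,G)$ by $(\widehat{R_Q},D)$ does not change the Bass numbers at $P$ and $Q$, or the modules $H^j_P(T(S))_P$ and $H^j_P(T(R_Q))$. It also preserves the inertia group and its action. After this replacement $(R,\n,\ell)$ and $(S,\m,k)$ are complete local domains of dimension $d=\height P$, with $P=\m$ and $\sqrt{\m R}=\n$. We call this \emph{the complete case}. In it, $R$ is a maximal Cohen-Macaulay $S$-module.
\end{para}

Apart from textbook facts, Theorem \ref{main} rests only on the following result about regular rings, which is also the input to \cite{P}. See \cite[3.4]{Lyu-1} for characteristic zero and \cite[1.5, 2.14]{Lyu-2} for positive characteristic.

\begin{theorem}[Lyubeznik]\label{lyu}
Let $(R,\n)$ be a regular local ring containing a field, and let $T$ be a composite of local cohomology functors. Then for each $j$ there is an integer $m_j\geq0$ with $H^j_\n(T(R))\cong E_R(R/\n)^{m_j}$ as $R$-modules.
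\end{theorem}

\section{Two counterexamples}
We take Hartshorne's classical example of two planes meeting in a point, and keep track of one sign.

\begin{proof}[Proof of Theorem \ref{counter}]
Both permutations interchange $\fa=(X_1,X_3)$ and $\fb=(X_2,X_4)$. So $\sqrt{IR}=\fa\cap\fb$ by \eqref{rad}. With $\EE$ as in \ref{lift}, there is an exact sequence of complexes
\[
0\rt\Gamma_\n\EE\xrightarrow{e\mapsto(e,-e)}\Gamma_\fa\EE\oplus\Gamma_\fb\EE\xrightarrow{(e,e')\mapsto e+e'}\Gamma_{\fa\cap\fb}\EE\rt0.
\]
The middle complex has cohomology only in degree $2$. So the connecting map
\[
\partial\colon H^3_I(R)\rt H^4_\m(R)\cong E_R(R/\n)
\]
is an isomorphism. The endomorphism $(e,e')\mapsto(\tilde\sigma e',\tilde\sigma e)$ of the middle complex induces $\tilde\sigma$ on the right and $-\tilde\sigma$ on the left. Therefore $\partial\sigma=-\sigma\partial$.

Put $R^-=\{f\in R\mid\sigma f=-f\}$. This is the image of the idempotent $|G|^{-1}\sum_{i=0}^{|G|-1}(-\sigma)^i$. As in \ref{equiv}, it follows that $\partial$ restricts to an isomorphism
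\[
H^3_I(S)\cong H^4_\m(R^-).
\]

Write $(-)^*$ for the graded $K$-dual. The \v{C}ech complex on $X_1,\ldots,X_4$ identifies $H^4_\m(R)$ with $R^*$, the classes of $X^{-\alpha}/X_1X_2X_3X_4$ being dual to the monomials $X^\alpha$. This complex is alternating, so $\sigma$ acts on $H^4_\m(R)$ as $\sgn(\sigma)$ times its natural action on $R^*$. We obtain
\[
\begin{array}{c|cc}
\sigma & H^4_\m(S) & H^3_I(S)\\ \hline
(12)(34) & S^* & (R^-)^*\\
(1234) & (R^-)^* & S^*
\end{array}
\]
Recall that $S^*=E_S(S/\m)$. Also $\mu_j(\m,N^*)=\beta_j(N)$ for a finitely generated graded $S$-module $N$, because $\Ext^j_S(K,N^*)\cong\Tor_j^S(K,N)^*$.

(i) Put $u=X_1-X_2$ and $v=X_3-X_4$. Then
\[
S=K[X_1+X_2,\,X_3+X_4,\,u^2,\,uv,\,v^2]
\]
is a hypersurface, hence Gorenstein. The module $R^-$ is minimally generated by $u$ and $v$, and the sequence
\[
0\rt R^-\xrightarrow{h\mapsto(vh,-uh)}S^2\xrightarrow{(f,g)\mapsto fu+gv}R^-\rt0
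\]
is exact. Thus $\mu_j(\m,H^3_I(S))=\beta_j(R^-)=2$ for all $j\geq0$. The support of $(R^-)^*$ is $\{\m\}$.

(ii) The table gives $H^3_I(S)\cong E_S(S/\m)$. The module $R^-$ contains no nonzero constant, but it contains the coprime forms $X_1-X_2+X_3-X_4$ and $X_1X_3-X_2X_4$. So it is not cyclic. Hence the socle of $H^4_\m(S)$ has dimension at least $2$, and $S_\m$ is not Gorenstein.
\end{proof}

\begin{remark}\label{gap}
In the local situation Theorem \ref{lyu} gives an $R$-linear isomorphism $H^j_\m(T(R))\cong H^d_\m(R)^{m_j}$. The proof of \cite[Lemma 5.1]{P} treats it as equivariant and takes invariants. In the examples above no equivariant isomorphism exists, since the two socles carry different characters. The table shows that the lemma itself is false. The same step occurs in \cite[Section 3]{PR}.
\end{remark}

\section{A splitting lemma and the main theorem}
In this section we work in the complete case.

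\begin{lemma}\label{split}
Let $N$ be an equivariant module such that every $H^j_\m(N)$ is injective over $R$. Then for all $n\geq0$,
\[
\Ext^n_S(k,N^G)\cong\bigoplus_{j=0}^n\Ext^{n-j}_S\bigl(k,H^j_\m(N^G)\bigr).
\]
\end{lemma}

\begin{proof}
Let $C=(N\rt\bigoplus_iN_{x_i}\rt\cdots)$ be the \v{C}ech complex on generators $x_i$ of $\m$. Let $H$ be its cohomology, viewed as a complex with zero differential. As $H^j$ is injective, the projection from the $j$-cocycles onto $H^j$ extends to an $R$-linear map $C^j\rt H^j$. These maps kill coboundaries. So they form a chain map $C\rt H$, which is the identity on cohomology. It need not be equivariant, but the $S$-linear composite
\[
C^G\hookrightarrow C\rt H\xrightarrow{\rho}H^G
\]
induces the identity of $H(C^G)=H^G$. It is therefore a quasi-isomorphism.

Now $C^G$ is the \v{C}ech complex of $N^G$. Its terms of positive degree are sums of modules on which some $x_i$ acts invertibly, so $\Ext^*_S(k,-)$ vanishes on them. Using Ext for bounded complexes, we get
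\[
\Ext^n_S(k,N^G)\cong\Ext^n_S(k,C^G)\cong\Ext^n_S(k,H^G).
\]
The last module is the required direct sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i)--(iii) we may assume the complete case, by \ref{complete}. By Theorem \ref{lyu}, $N_j=H^j_\m(T(R))$ is isomorphic to $E_R(\ell)^{m_j}$ over $R$. Lemma \ref{split}, applied to the trivial group, gives $m_j=\mu_j(\n,T(R))$.

(i) Put $(-)^\vee=\Hom_S(-,E_S(k))$. Since $R^\vee\cong E_R(\ell)$, Matlis duality shows that $F=N_j^\vee$ is a free $R$-module of rank $m_j$. It is equivariant under $\sigma\phi=\phi\circ\sigma^{-1}$, and by \ref{equiv}
\[
F^G=(N_j^G)^\vee=M_j.
\]
So $M_j$ is an $S$-module summand of $R^{m_j}$. Hence it is finitely generated, and is zero or maximal Cohen-Macaulay. Galois descent over the fraction field of $R$ gives $\rank_SF^G=\rank_RF=m_j$. The last claim is Grothendieck's vanishing theorem.

(ii) By Matlis duality $H^j_\m(T(S))\cong M_j^\vee$. The module $\Ext^i_S(k,M_j^\vee)\cong\Tor^S_i(k,M_j)^\vee$ has dimension $\beta_i(M_j)$. Now apply Lemma \ref{split} to $N=T(R)$.

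(iii) By (i) and (ii),
\[
\delta_n=\bigl(\beta_0(M_n)-\rank M_n\bigr)+\sum_{j<n}\beta_{n-j}(M_j).
\]
Every term is non-negative, and free modules contribute zero. Suppose $M_c$ is not free. Then $\beta_0(M_c)>\rank M_c$, since $S$ is a domain. Also $\beta_i(M_c)>0$ for all $i$, since by the Auslander--Buchsbaum formula a maximal Cohen-Macaulay module of finite projective dimension is free. So $M_c$ contributes positively to $\delta_n$ for each $n\geq c$.

(iv) Finite injective dimension excludes the second case of (iii) at every $P$. Thus $\mu_n(P,T(S))=\mu_n(Q,T(R))=\rank M_n$. By (i) this is zero for $n>\dim\Supp T(S)$, so the minimal injective resolution of $T(S)$ vanishes in those degrees.
\end{proof}

\section{Cases where the original conclusions hold}
The next lemma shows that the conclusion of \cite[Lemma 5.1]{P} is correct under either of the last two conditions of Theorem \ref{survive}.

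\begin{lemma}\label{untwisted}
In the complete case, assume {\rm (2)} or {\rm (3)} of Theorem \ref{survive}. Then each $H^j_\m(T(S))$ is a finite direct sum of copies of $H^d_\m(S)$.
\end{lemma}

\begin{proof}
Assume (2), so that $d\leq3$. Call a proper ideal $\fb$ of $S$ \emph{pure of height $h$} if all its minimal primes have height $h$. The minimal primes of $\fb R$ then have height $h$ too, by \ref{basic}.

\textit{Claim 1.} If $\fb$ is pure of height $h$, then $H^i_\fb(S)=0$ for $i\neq h$.

For $i<h$ this holds because $S$ is Cohen-Macaulay. Let $i>h$. The cases $h=0$ and $h=d$ are clear. If $h=1$, then $\sqrt{\fb R}=yR$ for some $y$, as $R$ is factorial. This ideal is $G$-stable, so $\sqrt\fb=\sqrt{gS}$ with $g=\prod_\sigma\sigma y$, and the claim follows. There remains $h=2$, $d=3$. The Hartshorne--Lichtenbaum theorem \cite[8.2.1]{BS} says that $H^d_J(R)=0$ if $R$ is a complete local domain of dimension $d$ and $\dim R/J>0$. So $H^3_\fb(R)$ vanishes, and so does its summand $H^3_\fb(S)$.

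Call a module \emph{basic} if it is isomorphic to $H^h_\fb(S)_f$, with $\fb$ pure of height $h$ and $f\in S$. Both $0$ and $S$ are basic.

\textit{Claim 2.} $H^i_\fc(S)$ is basic for every ideal $\fc$ and every $i$.

We may assume that $\fc$ is proper and not pure. Then $d=3$, and the minimal primes of $\fc$ have heights $1$ and $2$. By the case $h=1$ above, $\sqrt\fc=\sqrt{g\fb}$, where $0\neq g\in\m$ and $\fb$ is pure of height $2$. Since $\sqrt{\fc+gS}=\sqrt{gS}$ and $H^i_\fc(S)_g=H^i_\fb(S)_g$, there is an exact sequence
\[
\cdots\rt H^i_{gS}(S)\rt H^i_\fc(S)\rt H^i_\fb(S)_g\rt H^{i+1}_{gS}(S)\rt\cdots.
\]
By Claim 1 we get $H^1_\fc(S)\cong H^1_{gS}(S)$ and $H^2_\fc(S)\cong H^2_\fb(S)_g$, and the other $H^i_\fc(S)$ vanish. This proves Claim 2.

By Claim 1, the spectral sequence for $\Gamma_I\circ\Gamma_\fb=\Gamma_{I+\fb}$ collapses when $\fb$ is pure of height $h$. So for every ideal $I$,
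\[
H^i_I\bigl(H^h_\fb(S)_f\bigr)\cong H^{i+h}_{I+\fb}(S)_f.
\]
By Claim 2 and induction on $r$, the module $T(S)$ is basic, say $T(S)\cong H^h_\fb(S)_f$. Taking $I=\m$ gives $H^j_\m(T(S))\cong H^{j+h}_\m(S)_f$. This is either $0$ or $H^d_\m(S)$.

Now assume (3). Put $E=H^d_\m(R)$ and $N=H^j_\m(T(R))$, so that $N\cong E^{m_j}$ over $R$. As $\Hom_R(E,E)=R$, the equivariant module $W=\Hom_R(E,N)$ is free of rank $m_j$, and restriction identifies $W/\n W$ with $\Hom_\ell(\soc E,\soc N)$. By hypothesis the inertia group $G_0$ acts trivially on this space. The group $G/G_0$ acts faithfully on $\ell$, so $W/\n W$ has an invariant basis by Galois descent. Lift it to $W$ and apply $\rho$. By Nakayama's lemma the result is an invariant basis of $W$. It defines an equivariant isomorphism $E^{m_j}\rt N$, and we take invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{survive}]
We may assume the complete case. Under (1) every maximal Cohen-Macaulay $S$-module is free, and Theorem \ref{main}(i) and (iii) give the result.

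Under (2) or (3), Lemma \ref{untwisted} shows that $M_j$ is a direct sum of copies of the canonical module $H^d_\m(S)^\vee$. If $S$ is Gorenstein, then every $M_j$ is free and we conclude as before. Otherwise $M_j$ is free only when it is zero. If all $M_j$ vanish, so do all $\mu_n(\m,T(S))$. If $c$ is the least index with $M_c\neq0$, then Theorem \ref{main}(ii) and (iii) give $\mu_n(\m,T(S))=0$ for $n<c$ and $\mu_n(\m,T(S))>0$ for $n\geq c$.
\end{proof}

\begin{example}
Let $G$ act by scalar matrices on $R=K[X_1,\ldots,X_n]$, so that $S$ is a Veronese ring, and let the ideals $I_t$ be homogeneous. Every prime other than $\n=(X_1,\ldots,X_n)$ has trivial inertia group. Ma and Zhang \cite[Corollary 5.7]{MZ} proved that the socle of $H^j_\n(T(R))$ lies in degree $-n$, as does that of $H^n_\n(R)$. So condition (3) holds at every prime, and (A), (B) and (C) are true for such $T$.
\end{example}

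\section{The case of height at least four}
To prove Theorem \ref{sharp} we construct a complete intersection of height two in general position with respect to its translates. We need a form of prime avoidance.

\begin{lemma}\label{avoid}
Suppose $(S,\m)$ is local, and let $L$ be a finitely generated $S$-module. For $i$ in a finite set, let $\q_i$ be a non-maximal prime of $R$, let $c_i\in R$, and let $\phi_i\colon L\rt R$ be $S$-linear with $\phi_i(L)\not\subseteq\q_i$. Then some $x\in L$ satisfies $c_i+\phi_i(x)\notin\q_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $b_1,\ldots,b_e$ generate $L$, and choose $t\in\m$ outside every $\q_i$. The polynomial $c_i+\sum_{l=1}^e\phi_i(b_l)Z^l$ is nonzero over the domain $R/\q_i$. In that domain $t$ is a nonzero non-unit, so its powers are distinct and only finitely many are roots. Take $x=\sum_lt^{\nu l}b_l$ with $\nu\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
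Every ideal of $S_P$ is extended from $S$, so we may assume that $S$ is local with maximal ideal $\m=P$. All maximal ideals of $R$ then have height $d\geq4$. As $S$ is not regular, $G\neq1$.

Let $\sigma\neq1$, and let $\q$ be a prime of $R$ of height at most one. By hypothesis $(\sigma-1)R\not\subseteq\q$. Since $\m\not\subseteq\q$, also $(\sigma-1)(\m R)\not\subseteq\q$. We apply Lemma \ref{avoid} twice to $L=\m R$ and the maps $\sigma-1$, and then twice to $L=\m$ and the inclusion. This produces successively $a_1,a_2\in\m R$ and $s_1,s_2\in\m$ such that, for every $\sigma\neq1$, each term of
\[
\sigma a_1-a_1,\quad\sigma a_2-a_2,\quad a_1+s_1,\quad a_2+s_2
\]
avoids the minimal primes of the ideal generated by the earlier terms. The lemma applies because those primes have height at most $3$.

Put $f_i=a_i+s_i$ and $J=(f_1,f_2)$. As $\sigma f_i-f_i=\sigma a_i-a_i$, the four elements above generate $J+\sigma J$. This ideal therefore has height $4$, and it lies in the Jacobson radical of $R$. In particular $f_1,f_2$ is a regular sequence.

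Let $I=J\cap S$. The second and third local cohomology of $R$ vanish for ideals of height at least $4$. So \eqref{rad} and repeated use of the Mayer--Vietoris sequence give
\[
H^2_I(R)=\bigoplus_{\sigma\in G}H^2_{\sigma J}(R).
\]
By \ref{lift}, $G$ permutes the summands simply transitively. Hence $H^2_I(S)\cong H^2_J(R)$ as $S$-modules. Since $H^i_J(R)=0$ for $i\neq2$, we get
\[
H^{d-2}_\m(H^2_I(S))\cong H^d_\m(R)\cong\bigoplus_{Q}E_R(R/Q)\cong\Hom_S(R,E_S(S/\m)),
\]
where $Q$ runs over the maximal ideals of $R$. Thus $M_{d-2}\cong R\otimes_S\widehat S$ for $T=H^2_I$. If this module were free over $\widehat S$, then $R$ would be faithfully flat over $S$, and $S$ would be regular \cite[23.7]{Mat}. So it is not free, and Theorem \ref{main}(iii) gives $\mu_n(\m,H^2_I(S))>0$ for all $n\geq d-2$.
\end{proof}

\begin{corollary}\label{SL}
Let $G\neq1$ be a finite subgroup of $SL_n(K)$, of order invertible in $K$, acting linearly on $R=K[X_1,\ldots,X_n]$. Then each of {\rm (A)} and {\rm (B)} holds for all $T$ if and only if $n\leq3$.
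\end{corollary}

\begin{proof}
The ring $S$ is Gorenstein by Watanabe's theorem \cite{W}. For $n\leq3$ apply Theorem \ref{survive}.

Let $n\geq4$. A pseudo-reflection of order invertible in $K$ has determinant different from $1$, so $G$ contains none. Hence for $\sigma\neq1$ the set $(\sigma-1)R$ contains two independent linear forms, and height one primes have trivial inertia groups. A finite linear group with a polynomial ring of invariants is generated by pseudo-reflections \cite[7.2.1]{Be}. So $S$ is not regular at its homogeneous maximal ideal. Theorem \ref{sharp} gives a module $H^2_I(S)$ with infinitely many nonzero Bass numbers there. This violates both (A) and (B).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be}
D.~J.~Benson, \emph{Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. 190, Cambridge University Press, 1993.

\bibitem{BS}
M.~P.~Brodmann and R.~Y.~Sharp, \emph{Local cohomology: an algebraic introduction with geometric applications}, Cambridge Stud. Adv. Math. 60, Cambridge University Press, 1998.

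\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge Stud. Adv. Math. 39, Cambridge University Press, 1998.

\bibitem{HuSh}
C.~Huneke and R.~Y.~Sharp, \emph{Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. 339 (1993), 765--779.

\bibitem{Lyu-1}
G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. 113 (1993), 41--55.

\bibitem{Lyu-2}
G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997), 65--130.

\bibitem{MZ}
L.~Ma and W.~Zhang, \emph{Eulerian graded $D$-modules}, arXiv:1210.8402.

\bibitem{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math. 8, Cambridge University Press, 1989.

\bibitem{NB}
L.~N\'u\~nez-Betancourt, \emph{Local cohomology properties of direct summands}, arXiv:1108.4455.

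\bibitem{P}
T.~J.~Puthenpurakal, \emph{Local cohomology modules of invariant rings}, arXiv:1310.4626. Statements and numbering refer to the arXiv text.

\bibitem{PR}
T.~J.~Puthenpurakal and S.~Roy, \emph{Graded components of local cohomology modules of invariant rings}, arXiv:1709.09894.

\bibitem{W}
K.~Watanabe, \emph{Certain invariant subrings are Gorenstein. I}, Osaka J. Math. 11 (1974), 1--8.

\bibitem{Wi}
E.~E.~Witt, \emph{Local cohomology with support in ideals of maximal minors}, arXiv:1110.1095.

\end{thebibliography}

\end{document}
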